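\documentclass[reqno,12pt,letterpaper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\cone}{cone}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UU}{\mathcal{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Kazhdan--Lusztig Inequalities under Weak Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

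\begin{abstract}
We prove that the Kazhdan--Lusztig polynomial is coefficient-wise non-increasing when a matroid is replaced by a loopless cell of a regular matroid subdivision of its polytope. This establishes Nasr's monotonicity conjecture for every weak map that comes from a valuated matroid, and in particular for every degeneration of vector configurations. For arbitrary rank-preserving weak maps we prove the inequality for the linear coefficient.
\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan--Lusztig polynomial $P_M$ of a matroid \cite{EPW} and its companion, the $Z$-polynomial $Z_M$ \cite{PXY}, play a central part in combinatorial Hodge theory. Their coefficients are alternating sums of flag numbers of the lattice of flats. Braden, Huh, Matherne, Proudfoot and Wang \cite{BHM2} proved that these sums are nonnegative, in the work that also settled the top-heavy conjecture.

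Here we compare the polynomials of two different matroids. If $M$ and $N$ have the same rank and ground set, there is a \emph{rank-preserving weak map} $M\to N$ when every basis of $N$ is a basis of $M$. Lucas \cite{Lu} found many invariants that cannot increase under such a map. Liu and Mason \cite{LM} added the flag $h$-vector of the lattice of flats to the list, and asked which other valuative invariants belong on it. Chow polynomials do \cite{EMPV}, and so do topological zeta functions after a change of sign \cite{FV}. Nasr conjectured that $P_M$ and $Z_M$ do as well \cite[Section 8.4]{EMPV}.

We call $M\to N$ a \emph{specialization} if the bases of $N$ are the bases of $M$ on which some valuation of $M$ is smallest. Equivalently, the polytope of $N$ is a cell in a regular matroid subdivision of the polytope of $M$. Every degeneration of vector configurations, over any field, gives a specialization. We prove Nasr's conjecture for all of these maps, with no realizability hypothesis.

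\begin{thm}\label{mainthm}
Let $M\to N$ be a specialization, with $N$ loopless. Then $P_M$ is coefficient-wise at least $P_N$.
\end{thm}

The same inequality for $Z$-polynomials comes out along the way. Not every weak map is a specialization (see the discussion in \cite{LM}), and we do not prove Nasr's conjecture in full. For general weak maps we obtain the first nontrivial coefficient.

\begin{thm}\label{linearthm}
Let $M\to N$ be a rank-preserving weak map, with $N$ loopless. Then the linear coefficient of $P_M$ is at least that of $P_N$.
\end{thm}

The closest earlier results that we know of concern uniform $M$. In that case every weak map is a specialization, and the statement is a conjecture of Gedeon. It was verified for $N$ sparse paving by Lee, Nasr and Radcliffe \cite{LNR}, for $N$ paving by Ferroni, Nasr and Vecchi \cite{FNV}, and in corank two by Ferroni and Schr\"oter \cite{FS}. Those proofs rest on explicit formulas. In Theorem~\ref{mainthm} the source matroid is arbitrary.

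The arguments in \cite{LM} and \cite{EMPV} attach a natural linear map to a weak map. We argue by semicontinuity instead. Given a valuation $\nu$ and a number $t>0$, we give each basis $B$ the weight $t^{\nu(B)}$ and construct a weighted version of the intersection cohomology module of $M$. The construction combines the tropical Hodge theory of Amini and Piquerez \cite{AP1,AP3} with the decomposition theorem of Amini, Huh and Larson \cite{AHL}, who applied their theorem to unweighted matroids. The main step is to show that, as $t\to0$, these modules have a limit containing the intersection cohomology of $N$. This is easy for Chow rings. To pass to intersection cohomology we must shrink an ample class to zero, and this does not commute with $t\to 0$. We control all the intermediate scales with a monotone energy function. Finally, we attach a long line to each element of $M$. This turns each coefficient of $P_M$ into the leading term of the rank of a linear map, and ranks can only drop in a limit.

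\section{Matroid Preliminaries}

Throughout, $M$ is a matroid of rank $r$ on a set $E$. We write $W_k(M)$ for the number of flats of rank $k$. We use the following characterization \cite{PXY,BV} as a definition.

\begin{definition}\label{def:KL}
The \emph{Kazhdan--Lusztig polynomials} of loopless matroids are the unique polynomials $P_M(q)=\sum_k c_k(M)q^k$ with the following properties.
\begin{enumerate}
\item If $r=0$ then $P_M=1$, and otherwise $\deg P_M<r/2$.
\item The \emph{$Z$-polynomial} $Z_M(q)=\sum_F q^{\rk F}P_{M/F}(q)$, summed over all flats $F$, satisfies $Z_M(q)=q^rZ_M(1/q)$.
\end{enumerate}
\end{definition}

Both polynomials depend only on the lattice of flats. We have $c_0=1$, and $c_1=W_{r-1}-W_1\ge0$ for $r\ge2$ \cite{EPW}.

\begin{definition}[\cite{DW}]
A \emph{valuation} of $M$ is a real function $\nu$ on the bases with the following property. For all bases $B,B'$ and $e\in B\setminus B'$, there is $f\in B'\setminus B$ such that $B-e+f$ and $B'+e-f$ are bases and
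\[
\nu(B)+\nu(B')\ge\nu(B-e+f)+\nu(B'+e-f).
\]
The minimizers of $\nu$ are the bases of a matroid $N$, and $M\to N$ is a \emph{specialization}.
\end{definition}

Once the elements $f$ and the matroid $N$ are fixed, the conditions on $\nu$ are homogeneous linear equations and inequalities with integer coefficients. So we always assume that $\nu$ is integer valued with minimum $0$.

\begin{proposition}\label{examples}
A rank-preserving weak map $M\to N$ is a specialization in each of the following cases.
\begin{enumerate}
\item $M$ is the column matroid of a matrix with $r$ rows over a discrete valuation ring, and $N$ is that of its reduction.
\item $N$ is a cell of a regular matroid subdivision of the polytope of $M$.
\item $M$ is uniform.
\end{enumerate}
\end{proposition}

\begin{proof}
Take for $\nu$ the valuations of the maximal minors \cite{DW}, a height function of the subdivision \cite{Sp1}, and $r-\rk_N$ \cite{Sp2}, respectively.
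\end{proof}

\section{The Linear Coefficient}

We first treat arbitrary weak maps. This section is independent of the later ones. The proof is a signature argument of the kind used by Graham and Pollak \cite{GP}.

Let $K$ be a loopless matroid of rank at least $2$, and $v$ a real function on its ground set. Write $v(S)=\sum_{i\in S}v_i$. Summing over the bases of $K$, put
\[
\alpha_K(v)=\sum_B v(B),\qquad \beta_K(v)=\sum_B\sum_{\{i,j\}\subseteq B}v_iv_j .
\]
Both depend only on the sums of $v$ over the parallel classes. By \cite{MNY}, the Hessian of the basis generating polynomial of a simple matroid of rank at least $2$ has signature $(+,-,\dots,-)$ at every positive point. Apply this to the simplification of $K$, at the vector of class sizes. We find that if $\alpha_K(v)=0$, then $\beta_K(v)\le0$, with equality only if $v$ sums to zero on every parallel class.

\begin{proof}[Proof of Theorem~\ref{linearthm}]
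We may assume that $r\ge3$ and that $M$ is simple. Let $U\subseteq\R^E$ consist of the $v$ that sum to zero on every parallel class of $N$. Then $\dim U=W_1(M)-W_1(N)$.

Say that a hyperplane $F$ of $M$ \emph{lies over} a hyperplane $G$ of $N$ if $\cl_N(F)=G$. Sorting the bases of $N|G$ by their closures in $M$ partitions them into the sets of bases of the matroids $N|F$, for $F$ over $G$. Hence for $v\in U$,
\begin{equation}\label{eq:GP}
\sum_{F\text{ over }G}\alpha_{N|F}(v)=\alpha_{N|G}(v)=0,\qquad
\sum_{F\text{ over }G}\beta_{N|F}(v)=\beta_{N|G}(v)=0 .
\end{equation}

Impose one equation on $v\in U$ for each hyperplane $F$ of $M$. The equation is $\alpha_{N|F}(v)=0$ if $F$ lies over some $G$, and $v(F)=0$ otherwise. By \eqref{eq:GP}, at most $W_{r-1}(M)-W_{r-1}(N)$ of these equations are independent. So it suffices to show that they force $v=0$.

For a solution $v$, the numbers $\beta_{N|F}(v)$ in \eqref{eq:GP} are nonpositive, so they all vanish. Therefore $v(F)=0$ for every hyperplane $F$ of $M$. Also $v(E)=0$. A flat $F$ of corank at least $2$ has at least two covers $F'$, and
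\[
\sum_{F'}\bigl(v(F')-v(F)\bigr)=v(E)-v(F).
\]
By downward induction $v(F)=0$ for every flat $F$. As $M$ is simple, $v=0$.
\end{proof}

\begin{cor}\label{Z2}
In the setting of Theorem~\ref{linearthm}, the coefficients of $q$ and $q^2$ in $Z_M-Z_N$ are nonnegative.
\end{cor}

\begin{proof}
By symmetry, these coefficients of $Z_M$ are
\[
W_{r-1}(M)\qquad\text{and}\qquad W_{r-2}(M)+\sum_{\rk F=r-3}c_1(M/F).
\]
For each flat $G$ of $N$, let $F_G$ be the $M$-closure of a basis of $N|G$. As in \cite{LM}, it has the same rank as $G$, and its $N$-closure is $G$. This settles the first coefficient.

For $G$ of rank $r-3$, let $d_G$ be the number of covers of $F_G$ contained in $G$. These covers have $N$-closure $G$, so $W_{r-2}(M)\ge W_{r-2}(N)+\sum_Gd_G$. Deleting $G\setminus F_G$ from $M/F_G$ removes $d_G$ points, creates no lines, and leaves a matroid with a rank-preserving weak map to $N/G$. So Theorem~\ref{linearthm} gives $c_1(M/F_G)+d_G\ge c_1(N/G)$. Now add these inequalities.
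\end{proof}

\section{Lefschetz Modules}

\begin{definition}
A \emph{Lefschetz module} of degree $r$ consists of a finite-dimensional real vector space $X=X^0\oplus\dots\oplus X^r$, a nondegenerate symmetric form $Q$ pairing $X^j$ with $X^{r-j}$, and a finite list of commuting self-adjoint operators of degree $1$. For every positive combination $L$ of the operators and every $j\le r/2$, we require the following.
\begin{enumerate}
\item[(HL)] The map $L^{r-2j}\colon X^j\to X^{r-j}$ is bijective.
\item[(HR)] We have $(-1)^jQ(L^{r-2j}u,u)>0$ for all nonzero \emph{primitive} $u\in X^j$, meaning those with $L^{r-2j+1}u=0$.
\end{enumerate}
\end{definition}

From now on $L$ denotes the sum of the operators. Homomorphisms preserve degrees and commute with the operators, and $f^\dagger$ is the adjoint of $f$ with respect to the forms. The \emph{socle} $\soc X$ is the common kernel of the operators. We call $X$ \emph{simple} if it is indecomposable and $\dim X^0=1$. Whenever $\dim X^0=1$ we write $1$ for a chosen generator. We say that $X_n$ \emph{converges} to $X$ if there are graded linear isomorphisms $X_n\cong X$ under which the forms and operators converge.

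\begin{lem}\label{basic}
Let $X$ and $V$ be Lefschetz modules of degree $r$, with $V$ simple.
\begin{enumerate}
\item A submodule of $X$ that satisfies (HL) is a Lefschetz module and an orthogonal direct summand. This applies to direct summands, and to kernels and images of homomorphisms between Lefschetz modules of degree $r$.
\item A homomorphism $f\colon V\to X$ is determined by $f(1)$. If $f\neq 0$, then it is injective and multiplies the form by a positive constant.
\item The socle of $X$ vanishes in degrees $<r/2$. If $r>0$, then $\soc V$ vanishes in degrees $\le r/2$, and $V$ is generated in degrees $<r/2$.
\item If $U\subseteq X$ is a nonzero isotropic graded subspace with $LU\subseteq U$, then its mean degree $\sum_j j\dim U^j/\dim U$ is at least $(r+1)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Lefschetz decomposition and (HR) show that $Q$ is nondegenerate on the submodule. Its orthogonal complement is again a submodule.

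(2) By (1), $\ker f$ is $0$ or $V$. So $f(1)$ determines $f$, and every endomorphism of $V$ is a scalar. Apply this to $f^\dagger f$.

(3) The first claim follows from (HL). A socle element of degree $r/2$ spans a summand, by (1). The claim about generators is dual to the claim about $\soc V$.

(4) By (HR), $L^{r+1-2j}$ is injective on $U^j$ for $j\le r/2$. Hence $\dim U^j\le\dim U^{r+1-j}$ for these $j$.
\end{proof}

We quote two theorems. The first is the descent lemma.

\begin{thm}[\cite{CKS,Ca}]\label{descent}
If $a$ is one of the operators of $X$, then $X_a=X/\ker a$, with the form $Q(au,u')$, is a Lefschetz module of degree $r-1$.
\end{thm}

The second is the decomposition theorem.

\begin{thm}[{\cite[Section 1]{AHL}}]\label{decomp}
Let $X$ be a Lefschetz module of degree $r$ with operators $y_1,\dots,y_n,\eta$. There is a decomposition $X=\bigoplus_jX_{(j)}$ into graded $\R[y]$-modules with the following properties, for every positive combination $\ell$ of the $y_i$.
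\begin{enumerate}
\item On $X_{(j)}$, the operator $\ell$ satisfies (HL) with $j$ in place of $r$. We have $\eta X_{(j)}\subseteq\bigoplus_{j'\le j+2}X_{(j')}$, and $Q(X_{(j)},X_{(j')})=0$ if $j+j'<2r$.
\item Let $\bar\eta$ be the part of $\eta$ mapping each $X_{(j)}$ to $X_{(j+2)}$, and $\bar Q$ the part of $Q$ pairing each $X_{(j)}$ with $X_{(2r-j)}$. For $2i\le j\le r$, let $\Pi^{i,j}$ be the common kernel of $\bar\eta^{\,r-j+1}$ and $\ell^{j-2i+1}$ in $X_{(j)}^i$. Then $(-1)^i\bar Q(\bar\eta^{\,r-j}\ell^{j-2i}u,u)$ is positive definite on $\Pi^{i,j}$, and $X$ is the direct sum of the spaces $\bar\eta^{\,a}\ell^b\,\Pi^{i,j}$.
\end{enumerate}
\end{thm}

Let $\Gr X$ be the space $X$ with the form $\bar Q$ and the operators $y_i,\bar\eta$. For $s>0$, let $X[s]$ be $X$ with $\eta$ replaced by $s\eta$. From now on $\ell=\sum_iy_i$.

\begin{cor}\label{gr}
The following hold.
\begin{enumerate}
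\item $\Gr X$ is a Lefschetz module, and $X[s]$ converges to $\Gr X$ as $s\to0$.
\item If $\dim X^0=1$ and $\ell^rX^0\ne0$, then $\Gr X$ has a simple direct summand $V$ with $\bar\eta V=0$.
\item If $y$ is an operator of a Lefschetz module and $y^2=0$, then $\ker y/\im y$ is a Lefschetz module of the same degree for the single operator $L$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Fix any positive combination of the $y_i$. Over this operator and $\bar\eta$, the module $\Gr X$ is an orthogonal sum of copies of the cohomology of $\mathbb P^{j-2i}\times\mathbb P^{r-j}$, shifted by $i$ and with the sign $(-1)^i$. This gives (HL) and (HR). For the convergence, rescale $X_{(j)}$ by $s^{(j-r)/2}$.

(2) The submodule $X_{(r)}\cap\ker\bar\eta=\bigoplus_{i,b}\ell^b\,\Pi^{i,r}$ is a summand of $\Gr X$, by Lemma~\ref{basic}(1). It contains $X^0$, because $X_{(r+2)}^1\cong X_{(r+2)}^{r+1}=0$. Let $V$ be its indecomposable summand containing $X^0$.

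(3) Apply Theorem~\ref{decomp} to the two operators $y$ and $\eta=L$. Then $\ker y/\im y$ is the summand $\bigoplus_{j\text{ even}}X_{(j)}$ of $\Gr X$.
\end{proof}

The module $V$ in (2) is the indecomposable $\R[y]$-summand of $X$ containing $X^0$. It is unique up to isomorphism, by the Krull--Schmidt theorem. We call it the \emph{main summand} of $X$.

We next ask when elements of the quotients $X_a$ come from $X$. A \emph{cocycle} of degree $j$ is a family of elements $c_a\in X_a^j$, one for each operator $a$, such that $ab\,c_a=ab\,c_b$ for all $a,b$. It is \emph{trivial} if some $u\in X^j$ maps to every $c_a$. Part (1) below is a case of the purity theorem in \cite{CKS}. We include its proof because part (2) uses the same computation.

\begin{lem}\label{glue}
Let $c$ be a cocycle of degree $j$, and let $v=\sum_a ac_a\in X^{j+1}$.
\begin{enumerate}
\item If $2j+2\le r$, then $c$ is trivial.
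\item If $2j+1=r$, let $u=L^{-1}v\in X^j$ and define the \emph{energy} of $c$ to be
\[
\sum_a(-1)^jQ\bigl(a(c_a-u),c_a-u\bigr)=(-1)^j\Bigl(\sum_aQ(ac_a,c_a)-Q(L^{-1}v,v)\Bigr).
\]
Every term on the left is nonnegative. If the energy is zero, then $c$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
The cocycle condition gives $v=Lc_a$ in $X_a$ for every $a$. In case (2) it follows that $c_a-u$ is primitive in $X_a$, and we apply (HR) for $X_a$.

In case (1), subtract a trivial cocycle so that $v$ becomes primitive. Then every $c_a$ is primitive in $X_a$, and
\[
Q(L^{r-2j-2}v,v)=\sum_aQ(aL^{r-2j-1}c_a,c_a).
\]
By (HR), the left side is zero or has sign $(-1)^{j+1}$. Each term on the right with $c_a\ne0$ has sign $(-1)^j$. So $c=0$.
\end{proof}

\begin{definition}
A simple Lefschetz module $V$ of degree $r$, with operators $y_i$ of square zero, is \emph{complete} if the following hold.
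\begin{enumerate}
\item Every $V_{y_i}$ is zero or complete.
\item If $r=2j+1\ge3$, then every cocycle of degree $j$ is trivial.
\end{enumerate}
\end{definition}

By Lemma~\ref{glue}, in a complete module of degree $r\ge2$ all cocycles of degree $<r/2$ are trivial.

\section{The Chow Ring of a Weighted Matroid}

A \emph{weight} on $M$ is a function $w$ from the bases to $\Q_{>0}$ such that $-\log w$ is a valuation. We set $w=0$ on non-bases. The minors $M|S$ and $M/S$ inherit weights $w|S$ and $w/S$, defined up to scalars. Br\"and\'en and Huh \cite{BH} showed that $\sum_Bw(B)\prod_{i\in B}y_i$ is a Lorentzian polynomial. We will realize it as the volume polynomial of a complete Lefschetz module.

\begin{definition}
Let $\Sigma^+(w)$ be the set of $z\in\R_{\ge0}^E$ such that, for every $(r+1)$-set $T$, the maximum of $w(T-i)z_i$ over $i\in T$ is zero or is attained at least twice. Let $\Sigma(w)$ be the set of $z\in\R^E$ such that the positive part $z^+$ lies in $\Sigma^+(w)$ and $\{i:z_i<0\}$ is independent.
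\end{definition}

For $w=1$ this is, up to sign, the augmented Bergman fan of \cite{BHM1}. In general, $z\mapsto-\log z$ identifies $\Sigma^+(w)$ with a tropical linear space. We use the following standard facts about such spaces \cite{MT,Sp1}.
\begin{itemize}
\item $\Sigma^+(w)$ consists of the coordinate-wise maxima of nonnegative multiples of the \emph{cocircuit vectors} $(w(I+i))_{i\in E}$, where $|I|=r-1$. The zero sets of its points are flats.
\item Its projection to $\R^S$ is $\Sigma^+(w|S)$. Its intersection with $\{z_S=0\}$ is $\Sigma^+(w/S)$.
\item Near a point $p$ with no zero coordinate, in the coordinates $z_i/p_i$, it agrees with the Bergman fan of the matroid whose bases maximize $w(B)/\prod_{i\in B}p_i$.
\end{itemize}

\begin{lem}\label{local}
Near a point $p\in\Sigma^+(w)$ with zero set $F$, the set $\Sigma(w)$ agrees with $\Sigma(w|F)\times\Sigma(w/F)$. Near $-\sum_{i\in I}e_i$, with $I$ independent, it agrees with $\R^I\times\Sigma(w/I)$.
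\end{lem}

\begin{proof}
The second claim is immediate. For the first, only coordinates in $F$ can be negative near $p$, so it suffices to consider $z\ge0$.

If $z\in\Sigma^+(w)$, then $z_F\in\Sigma^+(w|F)$. Write $z$ as a maximum of multiples of cocircuit vectors. The multiples that do not vanish on $F$ are small, so they do not affect the other coordinates. Hence $(0,z_{E\setminus F})\in\Sigma^+(w)$.

Conversely, a small $z_F\in\Sigma^+(w|F)$ lifts to $\Sigma^+(w)$. The lift becomes small when we discard the cocircuit vectors that vanish on $F$. Its maximum with $(0,z_{E\setminus F})$ is then $z$.
\end{proof}

By induction on $r$, these local models show that $\Sigma(w)$ is the support of a rational fan of pure dimension $r$. They also show that the span of each maximal cone $\sigma$ carries an $r$-vector $\tau_\sigma$ whose nonzero Pl\"ucker coordinates are $(\tau_\sigma)_B=\pm w(B)$. We take $\pm\tau_\sigma$ as the multiplicity of $\sigma$.

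Recall from \cite{AP1} that the class of \emph{quasilinear} tropical fans contains the point and the line. It is closed under products, changes of subdivision, and tropical modifications along quasilinear divisors. The next proof follows Shaw's treatment of Bergman fans \cite{Sh}.

\begin{proposition}\label{quasi}
After rescaling the coordinates and multiplicities by suitable positive integers, $\Sigma(w)$ is a quasilinear tropical fan.
\end{proposition}

\begin{proof}
The multiplicities are constant in the Bergman local models, and are products in the models of Lemma~\ref{local}. So, by induction, the balancing condition only needs checking when $r=1$. In that case it says that the vectors $-w(i)e_i$ and $\sum_iw(i)e_i$ sum to zero.

Let $e$ be the last element of $E=[n]$. If $e$ is a loop or a coloop, then $\Sigma(w)$ is the product of $\Sigma(w\backslash e)$ with a point or a line. Suppose that it is neither. A point $z$ lies in $\Sigma(w)$ exactly when, for each spanning $(r+1)$-set $T$ with circuit $C$, the maximum of $0$ and the numbers $w(T-i)z_i$, $i\in C$, is attained at least twice. For $z'\in\Sigma(w\backslash e)$ put
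\[
f(z')=\min_{T\,:\,e\in C}\ \max\Bigl(0,\ \frac{w(T-i)}{w(T-e)}\,z'_i\ :\ i\in C-e\Bigr).
\]
The fiber of $\Sigma(w)$ over $z'$ is nonempty. It is $\{f(z')\}$ if one of these maxima is attained only once, and $(-\infty,f(z')]$ otherwise. The second case occurs exactly when the fiber has a point with $z_e<0$, that is, when $z'\in\Sigma(w/e)$. Since $\Sigma(w)$ is balanced, it is the modification of $\Sigma(w\backslash e)$ by $f$, and the divisor of $f$ is $\Sigma(w/e)$.

The result follows by induction. To make all the functions $f$ integral, multiply each $z_i$ by $D^i$, where $D$ is a common denominator of the ratios $w(B)/w(B')$.
\end{proof}

For the rest of this section $M$ is loopless. For a cone $\sigma\subseteq\Sigma^+(w)$, let $F(\sigma)$ be the flat of coordinates that vanish on $\sigma$. We give $\Sigma(w)$ a rational simplicial fan structure that admits a strictly convex function and whose cones have the form
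\begin{equation}\label{eq:cones}
\sigma+\cone(-e_i:i\in I),\qquad \sigma\subseteq\Sigma^+(w),\quad I\subseteq F(\sigma)\text{ independent}.
\end{equation}
Such a structure exists. Take a regular triangulation of $\R^E_{\ge0}$ that contains $\Sigma^+(w)$ as a subfan. Choose a strictly convex function $\varphi$ on it that is strictly increasing in each coordinate. Then $\varphi(z^+)$ is strictly convex on the fan \eqref{eq:cones}.

Let $A(w)$ be the real Chow ring of this fan: conewise polynomial functions modulo the ideal generated by linear functions. Fix a generator $\rho$ of each ray. Let $x_\rho$ be the conewise linear function equal to $1$ at $\rho$ and $0$ on the other rays, and let $x_\sigma=\prod_{\rho\in\sigma}x_\rho$. The degree map sends $x_\sigma$ to $|\tau_\sigma/\bigwedge_{\rho\in\sigma}\rho|$ for $\sigma$ maximal, and $Q(u,u')=\deg(uu')$. Put
\[
y_i=x_{-e_i}=\max(0,-z_i)=\max(0,z_i)\in A^1(w),\qquad y_I=\prod_{i\in I}y_i .
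\]
Then $y_i^2=0$, and $\deg y_B=w(B)$ for every $r$-set $B$.

For a cone $\sigma$, let $\Omega^j(\sigma)$ be the space of constant $j$-forms on $\R^E/\operatorname{span}\sigma$, modulo those that vanish on every cone of the star of $\sigma$. Contraction with ray generators makes
\[
C_k^p=\bigoplus_{\dim\sigma=p}\Omega^{k-p}(\sigma),\qquad 0\le p\le k,
\]
into a complex for each $k$. We write $C=\bigoplus_kC_k$. We call a complex with these two gradings \emph{pure} if its cohomology vanishes for $p\neq k$.

\begin{thm}\label{AP}
The following hold for any simplicial quasilinear fan with positive multiplicities that admits a strictly convex function.
\begin{enumerate}
\item The Chow ring satisfies Poincar\'e duality, and it satisfies (HL) and (HR) for every strictly convex function.
\item The complex $C$ is pure. Its cohomology is the Chow ring, with $1\in\Omega^0(\sigma)$ corresponding to $x_\sigma$.
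\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 1.9]{AP1} for unimodular fans, and extends to simplicial fans by \cite[Theorem 1.6]{ADH}. Part (2) follows from \cite[Theorems 1.3 and 1.7]{AP3}, because quasilinear fans are tropical homology manifolds \cite{AP2,Sc}. Neither statement is affected by the rescaling in Proposition~\ref{quasi}, so both apply to $\Sigma(w)$.

If $I$ is a basis of a flat $F$, then the star of $\cone(-e_i:i\in I)$ is $\Sigma(w/F)$. Poincar\'e duality therefore gives $A(w)/\ker y_I=A(w/F)$. For $\sigma\subseteq\Sigma^+(w)$, the quotient map sends $x_\sigma$ to $x_\sigma$ if $F\subseteq F(\sigma)$, and to $0$ otherwise. For an $\R[y]$-summand $V$ of $A(w)$ we write $V_F=V/\ker y_I$. This is a summand of $A(w/F)$. Socles below are taken over $\R[y]$.

\begin{proposition}\label{flabby}
Let $V$ be an $\R[y]$-summand of $A(w)$, and $\UU$ an upper set of flats. The image of $V\to\bigoplus_{F\in\UU}V_F$ consists of all families that are compatible with the maps $V_F\to V_{F'}$ for $F\subseteq F'$. Its Hilbert series is $\sum_{F\in\UU}\Hilb(\soc V_F)$.
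\end{proposition}

\begin{proof}
Label the cone \eqref{eq:cones} by the flat $F(\sigma)$. Labels can only shrink along the differential, so they filter $C$. Let $C^\circ(w)$ be the subcomplex with label $\emptyset$.

By Lemma~\ref{local}, the subquotient with label $F$ is $C^-\otimes C^\circ(w/F)$, where $C^-$ is formed from the cones $\cone(-e_i:i\in I)$ of $\Sigma(w|F)$. The star of such a cone is $\Sigma((w|F)/I)$. On it, $dz_J$ vanishes if $I\cup J$ is dependent, because the nonzero Pl\"ucker coordinates of its cones are bases. The remaining $dz_J$ are linearly independent, as one sees on the negative orthants. So $C^-$ has a basis of pairs $(I,dz_J)$ with $I\sqcup J\subseteq F$ independent. It is a direct sum of Koszul complexes, one for each set $I\sqcup J$, and these are acyclic unless the set is empty. Thus the subquotient with label $F$ has the same cohomology as $C^\circ(w/F)$.

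We claim that $C^\circ(w)$ is pure and that its cohomology injects into $A(w)$. By induction on $r$, the quotient $C/C^\circ(w)$ is pure. Since $C$ is pure, the long exact sequence proves the claim.

It follows that $A(w)=\bigoplus_FK_F$, where $K_F$ is spanned by some of the classes $x_\sigma$ with $\sigma\subseteq\Sigma^+(w)$ and $F(\sigma)=F$, and $K_F$ injects into $A(w/F)$. Let $u=\sum u_F$ lie in the socle, and let $F$ be maximal with $u_F\ne0$. Then $u$ is nonzero in $A(w/F)$, so $F=\emptyset$.

Applying this to $w/F$, we see that $\soc A(w/F)$ is spanned by the $x_\sigma$ with $F(\sigma)=F$. So each of its elements lifts to an element of $A(w)$ that vanishes in $A(w/F')$ for all $F'\not\subseteq F$. This lifting property passes to the summand $V$.

Now induct on $|\UU|$, and let $F$ be minimal in $\UU$. The compatible families that vanish on $\UU\setminus\{F\}$ form a copy of $\soc V_F$, and they come from $V$ by the lifting property. Both statements follow.
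\end{proof}

Let $V(w)$ be the main summand of $A(w)$. It is a simple Lefschetz module for the operators $y_i$, by Corollary~\ref{gr}(2). When $w=1$ and the fan has the structure of \cite{BHM1}, we write $A(M)$ and $V(M)$. In that case $V(M)$ is the intersection cohomology module of \cite{BHM2}, where parts (1) and (3) below were first proved.

\begin{thm}\label{IH}
Let $V=V(w)$.
\begin{enumerate}
\item $V_F\cong V(w/F)$ for every flat $F$.
\item $V$ is complete.
\item $\Hilb(\soc V)=q^rP_M(1/q)$ and $\Hilb V=Z_M(q)$.
\end{enumerate}
\end{thm}

\begin{proof}
We induct on $r$. The case $r=0$ is trivial.

(1) Let $F\ne\emptyset$. The module $V_F$ is a summand of $A(w/F)$ containing $1$, so it has $V(w/F)$ as a summand. Both are Lefschetz modules of degree $r-\rk F$. By Lemma~\ref{basic}(2), this summand is unique, and the orthogonal projection $e_F$ is the only $\R[y]$-linear projection onto it. By induction, $e_F$ induces $e_{F'}$ for $F\subseteq F'$.

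So for each $u\in V$ of degree $<r/2$, Proposition~\ref{flabby} gives an element $e(u)\in V$ that maps to $e_F(u)$ for all $F\ne\emptyset$. Let $V'$ be the submodule generated by the elements $e(u)$, and $V''$ the one generated by the elements $u-e(u)$. Then $V=V'+V''$ by Lemma~\ref{basic}(3). The images of $V'$ and $V''$ in each $V_{y_i}$ are orthogonal. Given elements of $V'$ and $V''$ of complementary degrees, one of them has degree $\ge r/2$, and so equals $\sum y_iu_i$ with the $u_i$ in the same submodule. Hence $V'\perp V''$, and $V=V'\oplus V''$. As $V$ is simple and $1\in V'$, we get $V=V'$. So every $e_F$ is surjective.

(2) By (1) and induction, we need only consider a cocycle $(c_i)$ of degree $j$, where $r=2j+1\ge3$. If $i$ and $i'$ are not parallel, then $c_i$ and $c_{i'}$ agree in $V_{\cl(i,i')}$. If they are parallel, then comparing both with the other members of the cocycle shows that $c_i-c_{i'}\in\soc V_{\cl(i)}$. So $c_i=c_{i'}$ by Lemma~\ref{basic}(3). The cocycle thus defines a compatible family on the nonempty flats, and it is trivial by Proposition~\ref{flabby}.

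(3) Let $p(q)=q^r\Hilb(\soc V)(1/q)$. This has degree $<r/2$ by Lemma~\ref{basic}(3). By Proposition~\ref{flabby} and induction,
\[
q^r(\Hilb V)(1/q)=p(q)+\sum_{F\ne\emptyset}q^{\rk F}P_{M/F}(q).
\]
The left side equals $\Hilb V$, by duality. So $p=P_M$ by Definition~\ref{def:KL}.
\end{proof}

\section{Limits of Lefschetz Modules}

Let $X$ be a Lefschetz module, and let $H$ act on $X^j$ by $2j-r$. There is a unique operator $\Lambda$ of degree $-1$ with $[L,\Lambda]=H$. Let $\omega=e^Le^{-\Lambda}e^L$ be the Weyl element of this $\mathfrak{sl}_2$-triple. By (HR), $(-1)^jQ(u,\omega u')$ is an inner product on $X^j$, called the \emph{Hodge metric}. It is a continuous rational function of $Q$ and $L$.

The next lemma is an elementary counterpart of the distance-decreasing property of period maps.

\begin{lem}\label{compact}
Any sequence of Lefschetz modules of bounded dimension, with fixed degree and a fixed number of operators, has a subsequence that converges to a Lefschetz module.
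\end{lem}

\begin{proof}
Consider first a single module. Let $a$ be a real combination of its operators, and let $s$ range over the open interval on which $L_s=L+sa$ is a positive combination. Let $\Lambda_s$ correspond to $L_s$, and put $b_s=\frac12[a,\Lambda_s]$. The Jacobi identity gives $L_s'=a=[b_s,L_s]$. Hence $\Lambda_s'=[b_s,\Lambda_s]$, by the uniqueness of $\Lambda_s$.

The operator $b_s$ is skew with respect to $Q$. It has weight zero in the $\mathfrak{sl}_2$-representation generated by the highest weight vector $a$ of weight $2$, so it anticommutes with the Weyl element. Therefore $b_s$ is self-adjoint for the Hodge metric of $L_s$.

Consider the polynomial
\[
D(s)=\prod_{j<r/2}\det\bigl(L_s^{r-2j}\colon X^j\to X^{r-j}\bigr)^{r-2j},
\]
normalized so that $D(0)=1$. The logarithmic derivative of the $j$th determinant is $\tr(b_s|X^{r-j})-\tr(b_s|X^j)$. Thus
\[
(\log D)'=\tr(Hb_s)=\tr(a\Lambda_s),\qquad
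(\log D)''=\tr(a[b_s,\Lambda_s])=-2\tr(b_s^2)\le0 .
\]
So $0<D\le1$ on at least one side of $0$ in our interval. This bounds the coefficients of $D$ in terms of its degree and the interval. Hence $b_0$, and with it $a=[b_0,L]$, is bounded in the Hodge metric.

Now take a sequence of modules. After passing to a subsequence, orthonormal bases of the primitive spaces identify all the triples $(X_n,Q,L)$. The operators are bounded, so we may assume that they converge. For any $a$, the polynomials $D_n$ converge to a polynomial $D$ with $D(0)=1$ that is nonnegative and log-concave on the open interval above. If $D$ had a zero there, it would vanish on a subinterval, which is impossible. So the limit satisfies (HL) for all positive combinations, and (HR) follows by continuity.
\end{proof}

\begin{lem}\label{limdescent}
Suppose that $X_n$ converges to $X$, and that an operator $y$ satisfies $y^2=0$ on every $X_n$. Then, along a subsequence, $(X_n)_y$ converges to a Lefschetz module $Y$, and the quotient maps converge to a homomorphism $\pi\colon X\to Y$ with $\ker\pi=\ker y$.
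\end{lem}

\begin{proof}
Lemma~\ref{compact} provides $Y$. The quotient maps satisfy $\pi_n^\dagger\pi_n=y$ and $\pi_n\pi_n^\dagger=0$. If they are bounded, let $\pi$ be a limit of a subsequence, and put $y'=y$. Otherwise let $\pi\neq0$ be a limit of $\pi_n/\|\pi_n\|$ along a subsequence with $\|\pi_n\|\to\infty$, and put $y'=0$. In both cases
\[
\pi^\dagger\pi=y',\qquad \pi\pi^\dagger=0 .
\]
It suffices to show that $\ker\pi=\ker y'$, since this also rules out the second case.

Suppose that $U=\ker y'/\ker\pi$ is nonzero. It embeds in $Y$ as an isotropic submodule, so its mean degree is at least $r/2$ by Lemma~\ref{basic}(4). Its dual with respect to $Q$ is $\im\pi^\dagger/\im y'$, which therefore has mean degree at most $r/2$. But this dual is an isotropic submodule of $\ker y'/\im y'$. By Corollary~\ref{gr}(3) and Lemma~\ref{basic}(4), its mean degree is at least $(r+1)/2$. This is a contradiction.
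\end{proof}

We can now prove the key proposition. It says that a complete summand killed by $\eta$ cannot disappear when $\eta$ is made smaller.

\begin{proposition}\label{persist}
Let $V$ be a complete module of degree $r$ with operators $y_i$, and let $\eta$ act on $V$ as zero. Let $X$ be a Lefschetz module of degree $r$ with operators $y_i,\eta$, such that $y_i^2=0$ and $\dim X^0=1$. Suppose that $X[s_n]$ converges to $X_\infty$ for some sequence $s_n\to\infty$, and that $\Hom(V,X_\infty)\ne0$. Then $\Hom(V,X)\ne0$.
\end{proposition}

\begin{proof}
We induct on $r$, passing to subsequences freely. Let $f_\infty\colon V\to X_\infty$ be nonzero, and let $L_s=\ell+s\eta$. Since $\eta$ kills $X_\infty^0$, the polynomial $\gamma(s)=Q(L_s^r1,1)$ satisfies $s_n\gamma'(s_n)/\gamma(s_n)\to0$. So $\gamma$ is constant. We may therefore assume that $1\in X$ converges to a nonzero vector $1\in X_\infty$. After rescaling $f_\infty$ and the form on $V$, we may also assume that $f_\infty(1)=1$ and that $f_\infty$ preserves the forms.

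If $r\le1$, then $\eta=0$ and $X\cong X_\infty$. So let $r\ge2$.

\emph{Step 1: the quotients.} Suppose that $V_{y_i}\ne0$, and let $\pi_i\colon X_\infty\to Y_i$ be given by Lemma~\ref{limdescent}. Then $\pi_if_\infty$ induces a nonzero homomorphism $V_{y_i}\to Y_i$. By induction there is a homomorphism
\[
f_i\colon V_{y_i}\to X_{y_i},\qquad f_i(1)=1 .
\]
The polynomial $Q(y_iL_s^{r-1}1,1)$ converges along $s_n$ to the corresponding number for $V$, so it equals that number. By Lemma~\ref{basic}(2), $f_i$ preserves the forms. It therefore preserves the Hodge metrics for every $s$, and we may assume that it converges to a homomorphism $V_{y_i}\to Y_i$. This limit sends $1$ to $\pi_i(1)$, so it is $\pi_if_\infty$.

Put $f_i=0$ if $V_{y_i}=0$, and put $f_\eta=0$. Multiplication by $y_i$ is the adjoint of the quotient map $X\to X_{y_i}$. Hence for every $g\in V$ and every $i$,
\begin{equation}\label{eq:conv}
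y_if_i(g)\in X[s_n]\quad\text{converges to}\quad y_if_\infty(g)\in X_\infty .
\end{equation}

The elements $f_i(g)$, together with $f_\eta(g)=0$, form a cocycle. Indeed, $\eta y_if_i(g)=0$. Moreover, $f_i$ and $f_{i'}$ both induce homomorphisms $V/\ker y_iy_{i'}\to X/\ker y_iy_{i'}$. The source is zero or simple, and the two maps agree on $1$, so they are equal.

\emph{Step 2: this cocycle is trivial if $g$ has degree $j<r/2$.} By Lemma~\ref{glue}(1) we may assume that $r=2j+1$. The vector $v=\sum_iy_if_i(g)$ does not depend on $s$. The energy of the cocycle in $X[s]$ is
\[
\mathcal E(s)=(-1)^j\bigl(Q(\ell g,g)-Q(L_s^{-1}v,v)\bigr)\ge0 .
\]
With $u_s=L_s^{-1}v$ we have
\[
s\,\mathcal E'(s)=(-1)^jQ(s\eta u_s,u_s).
\]
This is the term of the energy that belongs to the operator $s\eta$, so it is nonnegative. Thus $\mathcal E$ is non-decreasing. By \eqref{eq:conv}, $v$ converges to $\ell f_\infty(g)=Lf_\infty(g)$, and so $\mathcal E(s_n)\to0$. Hence $\mathcal E$ vanishes identically, and the cocycle is trivial.

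\emph{Step 3: the homomorphism.} For $g\in V$ of degree $<r/2$, let $f(g)\in X$ be the element that maps to every $f_i(g)$ and satisfies $\eta f(g)=0$. It exists by Step 2 and is unique by Lemma~\ref{basic}(3). Let $\Gamma\subseteq V\oplus X$ be the submodule generated by the pairs $(g,f(g))$. It is killed by $\eta$, and it projects onto $V$. For every $(g,u)\in\Gamma$, the image of $u$ in $X_{y_i}$ is $f_i(g)$. It remains to show that $\Gamma$ is the graph of a map.

Let $(0,z)\in\Gamma$ have degree $r-j$. Then $z\in\soc X$, so we may assume that $j\le r/2$. We can then write $(0,z)=\sum_iy_i(g_i,u_i)$ with $(g_i,u_i)\in\Gamma$. In particular $Q(z,z)=\sum_iQ(u_i,y_iz)=0$. If $j=r/2$, then $z=0$ by (HR).

Let $j<r/2$ and $x\in X^j$, and put $c_i=f_i^\dagger(x)\in V_{y_i}^j$. For all $g\in V$,
\[
Q(y_iy_{i'}c_i,g)=Q\bigl(x,y_iy_{i'}f_i(g)\bigr).
\]
The right side is symmetric in $i$ and $i'$, by Step 1. So $(c_i)$ is a cocycle in $V$. As $V$ is complete, it comes from some $c\in V^j$. Then
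\[
Q(z,x)=\sum_iQ\bigl(y_if_i(g_i),x\bigr)=Q\Bigl(\sum_iy_ig_i,\,c\Bigr)=0 .
\]
This holds for all $x$, so $z=0$.
\end{proof}

\section{Proof of the Main Theorem}

Let $M\to N$ be a specialization given by $\nu$, with $N$ loopless and $r\ge2$. For rational $t\in(0,1)$, the function $w_t=t^\nu$ is a weight on $M$. As $t\to0$ it tends to the indicator function of the bases of $N$.

We choose the fan structures uniformly in $t$. Order the field $\Q(t)$ so that $t$ is positive and infinitesimal. Over this field, take a regular triangulation of the orthant that refines all the hyperplanes $z_i=t^kz_{i'}$ with $0\le k\le\max\nu$, and a strictly convex function $\varphi$ as before. For all small rational $t$, this gives a fan structure \eqref{eq:cones} on $\Sigma(w_t)$ of one fixed combinatorial type. In a fixed monomial basis of $A_t=A(w_t)$, the product and the degree map are rational functions of $t$.

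\begin{thm}\label{limit}
For some sequence $t_n\to0$, the modules $V(w_{t_n})$ converge to a Lefschetz module that has $V(N)$ as a direct summand.
\end{thm}

\begin{proof}
\emph{Step 1: intersection numbers.} Let $\mathcal A$ be the Chow ring of the complete fan with rays $-e_i$ and $e_T=\sum_{i\in T}e_i$, $T\neq\emptyset$, that belongs to the free matroid on $E$. By the presentation in \cite{BHM1}, $A(N)$ is the quotient of $\mathcal A$ by the classes $x_{e_T}$ for which $E\setminus T$ is not a flat of $N$. Consider the convex functions
\[
h_S=\max(0,\ z_i:i\in S),\qquad \emptyset\ne S\subseteq E .
\]
They generate $\mathcal A$, because the matrix $(h_S(e_T))$ is invertible, and their sum is strictly convex. They are also conewise linear on $\Sigma(w_t)$, so $\mathcal A$ maps to $A_t$.

We claim that $\deg_{A_t}(p)\to\deg_{A(N)}(p)$ for all $p\in\mathcal A^r$. Let $p=h_{S_1}\cdots h_{S_r}$. The degree of a product of convex functions is monotone in each factor. We have $h_{\{i\}}\le h_S\le\sum_{i'\in S}h_{\{i'\}}$ for $i\in S$, and $h_S\le h_E$. So for any weight $w$ with maximum $1$,
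\[
\max_Bw(B)\le\deg p\le\min\Bigl(\sum_Bw(B),\ \deg h_E^r\Bigr),
\]
where $B$ runs over the systems of distinct representatives of $S_1,\dots,S_r$, and an empty maximum is $0$. If $w(B_0)=1$, then the defining conditions for the sets $T=B_0+i$ show that $h_E=h_{B_0}$ on $\Sigma(w)$. Also $h_{B_0}^r=y_{B_0}$, since both are pulled back from the point class of a complete fan in $\R^{B_0}$. So $\deg h_E^r=1$. Both $\lim\deg_{A_t}p$ and $\deg_{A(N)}p$ are therefore $1$ if some $B$ is a basis of $N$, and $0$ otherwise. This proves the claim.

\emph{Step 2: the limit of the Chow rings.} Let $\psi=t^c\varphi(z^+)$. Choose the integer $c$ so large that every monomial in $\psi$ and the $h_S$ that involves $\psi$ has $\deg_{A_t}$ tending to $0$. Then $A_t$ is a Lefschetz module for the operators $h_S,\psi$. Let $X$ be a limit along some sequence $t\to0$, as given by Lemma~\ref{compact}. By Step 1, we may assume that $1$ converges to a nonzero vector of $X$.

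Consider the vectors $\psi\cdot1$ and $x_{e_T}\cdot1$ in $X^1$, where $E\setminus T$ is not a flat of $N$. They lie in the submodule generated by $1$, and they are orthogonal to it. So they are primitive, and they vanish by (HR). We get a form-preserving homomorphism $A(N)\to X$, where $\psi$ acts on $A(N)$ as zero. Thus $A(N)$ is a direct summand of $X$.

From now on we use only the operators $y_i$ and $\eta=\psi+\sum_Sh_S$. For a Lefschetz module $Y$ of degree $r$ with these operators, consider the linear map
\[
\theta\colon f\longmapsto\bigl((y_if-fy_i)_{i\in E},\ \eta f\bigr)
\]
on the space of degree-preserving linear maps $f\colon V(N)\to Y$. Using the Hodge metrics, define $\Phi(Y)=\det(\theta^*\theta)$. This is a continuous rational function of the form and operators of $Y$, and it is invariant under isomorphism. It vanishes exactly when $\Hom(V(N),Y)\ne0$, where $\eta$ acts on $V(N)$ as zero.

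By Corollary~\ref{gr}, as $s\to0$ the modules $X[s]$ converge to a module that has $\Gr A(N)$, and hence $V(N)$, as a summand. Therefore
\begin{equation}\label{eq:start}
\lim_{s\to0}\Phi(X[s])=0 .
\end{equation}

\emph{Step 3: exchanging the limits.} The function $\Phi(t,\varepsilon)=\Phi(A_t[\varepsilon])$ is rational, and $\Phi(\Gr A_t)=\lim_{\varepsilon\to0}\Phi(t,\varepsilon)$. We claim that
\begin{equation}\label{eq:end}
\lim_{t\to0}\Phi(\Gr A_t)=0 .
\end{equation}
We may assume that $\Phi(t,\varepsilon)$ is not identically zero. For real $a\ge0$ and generic $s>0$, write
\[
\Phi(t,st^a)=t^{\mu(a)}\bigl(\phi_a(s)+o(1)\bigr)\qquad(t\to0),
\]
where $\phi_a$ is a nonzero rational function. The Newton polygons of the numerator and denominator of $\Phi$ show that $\mu$ is continuous and piecewise linear. Its right slope at $a$ is the order of $\phi_a$ at $s=0$. Its left slope at $a$ is the degree of $\phi_a$, meaning its order of growth at $s=\infty$.

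By \eqref{eq:start}, either $\mu(0)>0$, or $\mu(0)=0$ and the right slope at $0$ is positive. So $\mu(a)>0$ for small $a>0$.

Suppose that $\mu$ has a positive zero, and let $a$ be the smallest one. The left slope at $a$ is negative, so $\phi_a(s)\to0$ as $s\to\infty$. By Lemma~\ref{compact}, the modules $A_t[t^a]$ converge to some $Y$ along a sequence $t\to0$. Then $A_t[st^a]$ converges to $Y[s]$, so $\Phi(Y[s])=\phi_a(s)$. Applying Lemma~\ref{compact} again, $Y[s]$ converges along a sequence $s\to\infty$ to a module on which $\Phi$ vanishes. Proposition~\ref{persist} gives a nonzero homomorphism $V(N)\to Y$. This is also a homomorphism to every $Y[s]$. So $\phi_a=0$, a contradiction.

Hence $\mu(a)>0$ for all $a>0$. Expand $\Phi(t,\varepsilon)=\varepsilon^k(\chi(t)+O(\varepsilon))$ with $\chi\ne0$. For large $a$ we have $\mu(a)=ka+\operatorname{ord}_{t=0}\chi$. So either $k>0$, or $k=0$ and $\chi(0)=0$. This proves \eqref{eq:end}.

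\emph{Step 4: conclusion.} By Corollary~\ref{gr}(2), $\Gr A_t=V(w_t)\oplus X_t'$, where $X'_t$ vanishes in degree $0$. Choose $t_n\to0$ so that both summands converge, say to $V_\infty$ and $X'_\infty$. By \eqref{eq:end} there is a nonzero homomorphism $V(N)\to V_\infty\oplus X'_\infty$. By Lemma~\ref{basic}, its second component is zero, and its first is an isomorphism onto a direct summand.
\end{proof}

Comparing Hilbert series in Theorem~\ref{limit} gives $Z_M\ge Z_N$. The polynomial $P_M$ is read off from a socle, and socles can grow in a limit. So we need one more step, which expresses $P_M$ through ranks.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
We may assume that $r\ge2$. Let $n=|E|$ and $m\ge2$. Define $\widetilde M$ by attaching the line $E_i=\{i\}\cup(\{i\}\times[m])$ to each element $i$ of $M$, by parallel connection. To choose a basis $\widetilde B$ of $\widetilde M$, choose a basis $B$ of $M$, any two elements of $E_i$ for each $i\in B$, and one element of $E_i-i$ for each $i\notin B$.

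Put $\tilde\nu(\widetilde B)=\nu(B)$. This function is induced from the direct sum of $(M,\nu)$ and the free matroid on a copy $\{i':i\in E\}$ of $E$, through the bipartite graph that joins $i$ to $i$, and each $(i,j)$ to $i$ and $i'$. Induction through a bipartite graph preserves valuations \cite[Section 5.2]{Mu}. So $\tilde\nu$ is a valuation, and $\widetilde M\to\widetilde N$ is a specialization of loopless matroids.

For $\lambda\in[m]^E$, the set $I_\lambda=\{(i,\lambda_i):i\in E\}$ is independent in both $\widetilde M$ and $\widetilde N$. The contraction $\widetilde M/I_\lambda$ is $M$ with each element replaced by $m$ parallel copies. So the flats of $\widetilde M$ that contain some $I_\lambda$ are the sets
\[
I_\lambda\cup\bigcup_{i\in F}E_i,\qquad F\text{ a flat of }M .
\]
Each $F$ gives exactly $m^{n-|F|}$ such flats, and their contractions have the same lattice of flats as $M/F$.

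Consider the linear map $u\mapsto(y_{I_\lambda}u)_\lambda$ on the degree $r-k$ part of $V(t^{\tilde\nu})$. By Proposition~\ref{flabby} and Theorem~\ref{IH}, its rank is
\[
R_m(M)=\sum_Fm^{n-|F|}\,c_{k-\rk F}(M/F).
\]
In the same way, its rank on $V(\widetilde N)$ is $R_m(N)$. The rank cannot increase on passing to a limit or to a direct summand. So Theorem~\ref{limit}, applied to $\widetilde M\to\widetilde N$, gives $R_m(M)\ge R_m(N)$. Divide by $m^n$ and let $m\to\infty$. Only the empty flat survives on each side, and we obtain $c_k(M)\ge c_k(N)$.
\end{proof}

Together with Theorem~\ref{linearthm}, Corollary~\ref{Z2} and the symmetry of the $Z$-polynomial, this gives the following cases of Nasr's conjecture.

\begin{thm}
Let $M\to N$ be a rank-preserving weak map of loopless matroids of rank $r$.
\begin{enumerate}
\item If the map is a composition of specializations, for instance of the maps in Proposition~\ref{examples}, then $P_M-P_N$ and $Z_M-Z_N$ have nonnegative coefficients.
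\item In general, $P_M-P_N$ has nonnegative coefficients in degrees at most $1$, and $Z_M-Z_N$ has nonnegative coefficients in degrees at most $2$. In particular, the conjecture holds for $P$ when $r\le4$, and for $Z$ when $r\le5$.
\end{enumerate}
\end{thm}

\end{document}
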